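# One-Way Communication Lower Bounds for the Linear Ordering Principle and Symmetric Alternation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch and Volkovich placed $\mathbf{L_2^P}$, the class of the Linear Ordering Principle, between $\mathbf{P^{prMA}}$ and $\mathbf{P^{prSBP}}$. In communication complexity, $\mathbf{P^{prMA}}$, $\mathbf{L_2^P}$ and the symmetric alternation class $\mathbf{S_2^P}$ lie just beyond the classes against which explicit lower bounds are known.

We prove explicit lower bounds against all three when the verifier's communication is one-way. For Inner Product on $n$ bits:

- Every $\mathbf{L_2}$ protocol with one-way comparisons has cost $n^{\Omega(1)}$.
- Every one-way $\mathbf{S_2}$ or $\mathbf{P^{prMA}}$ protocol needs certificates of length $\Omega(\log^2 n)$, even if its verifier is randomized and sends $n^{0.49}$ bits.
- Every decision list of exact threshold functions has length $n^{\Omega(\log n)}$. To our knowledge this is the first superpolynomial bound for these depth-two threshold circuits, and it answers a question of Chattopadhyay and Mande.

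The case of two-way verifiers remains open.

## 1 Introduction

Attempts to strengthen the Karp–Lipton theorem [KL80] have produced a chain of classes slightly above $\mathbf{P^{NP}}$:

$$\mathbf{P^{NP}}\subseteq\mathbf{P^{prMA}}\subseteq\mathbf{L_2^P}\subseteq\mathbf{S_2^P}\subseteq\mathbf{P^{prSBP}}.$$

Much is now known about what these classes can do. Communication complexity lets us ask, with no unproved assumptions, what they cannot do. There the known lower bounds stop at the first class of the chain.

### 1.1 Background

#### 1.1.1 Classes Based on Symmetric Alternation

In $\mathbf{S_2^P}$ [Can96, RS98], two competing provers each send a certificate to a referee. The honest prover must have a certificate that defeats every certificate of the opponent. Korten and Pitassi [KP24] introduced the subclass $\mathbf{L_2^P}$, in which the referee compares the certificates in a linear order.

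Hirsch and Volkovich [HV25] proved $\mathbf{P^{prMA}}\subseteq\mathbf{L_2^P}\subseteq\mathbf{P^{prSBP}}$, and later extended the upper bound to $\mathbf{S_2^P}$ [HV26]. Their algorithms, like the earlier ones in [Cai07, CR11], repeatedly shrink the set of certificates that have not yet been defeated. We turn this process into a lower bound method.

#### 1.1.2 The Frontier in Communication Complexity

Communication analogues of complexity classes go back to Babai, Frankl and Simon [BFS86]; see [GPW18] for a map of them. Lower bounds for $\mathbf{P^{NP}}$ follow from the absence of large monochromatic rectangles [IW10, PSS14], and also from sign-rank [For02]. For $\mathbf{S_2}$, no $\omega(\log n)$ lower bound is known for any explicit function [Wat26].

Chattopadhyay and Mande [CM22] identified a simple obstacle. A short decision list whose queries are equalities lies in $\mathbf{P^{MA}}$ and yet can have exponential sign-rank. They asked for lower bounds even against decision lists of *exact threshold* functions, which are special depth-two threshold circuits [HP10]. For lists of ordinary threshold functions, exponential bounds are known [TV97, CMMS20].

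### 1.2 One-Way Verifiers

In our protocols Alice holds $x$, Bob holds $y$, and the provers see both. Once the certificates are announced, Alice sends one message, which may depend on the certificates, and Bob gives the verdict. We write $k$ for the certificate length and $\ell$ for the message length.

The $\mathbf{L_2}$ version of this model contains $\mathbf{P^{NP}}$. With randomized verifiers, the model also covers decision lists of equalities and the Merlin–Arthur protocol of Aaronson and Wigderson [AW09].

Alice could send her messages for all $2^{2k}$ pairs of certificates at once. Hence Inner Product needs $k\ge\frac12\log(n/\ell)$. We know of no superlogarithmic bound in the literature.

### 1.3 Our Contribution

Let $\mathrm{IP}_n(x,y)=\sum_i x_iy_i \bmod 2$ for $x,y\in\{0,1\}^n$.

#### 1.3.1 A Lower Bound for the Linear Ordering Principle

**Theorem 1.** *Suppose $f$ has a one-way $\mathbf{L_2}$ protocol with parameters $k,\ell$. Then, under every product distribution, $f$ is constant on a rectangle of measure $2^{-O((k+\ell)^8)}$. In particular, $\mathrm{IP}_n$ requires $k+\ell=\Omega(n^{1/8})$.*

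One consequence is that the inclusion $\mathbf{P^{prMA}}\subseteq\mathbf{L_2^P}$ fails in the one-way model (Corollary 4.1).

#### 1.3.2 Lower Bounds for $\mathbf{S_2}$ and $\mathbf{P^{prMA}}$

**Theorem 2.** *There is a constant $C$ for which the following holds, with $K=2^{C\sqrt k}$. Fix a product distribution. Suppose a one-way $\mathbf{S_2}$ protocol with parameters $k,\ell$ is correct for $f$ outside a set of measure $2^{-K}$. Then there is a rectangle of measure at least $2^{-K\ell^2}$ on a $15/16$ fraction of which $f$ is constant.*

The permitted error does not depend on $\ell$. This allows us to amplify a randomized verifier and then fix its coins.

**Corollary 3.** *Fix $\varepsilon>0$. Every randomized one-way $\mathbf{S_2}$ protocol and every one-way $\mathbf{P^{prMA}}$ protocol for $\mathrm{IP}_n$ with $\ell\le n^{1/2-\varepsilon}$ has $k=\Omega(\log^2 n)$.*

#### 1.3.3 Decision Lists of Exact Thresholds

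**Corollary 4.** *A decision list for $\mathrm{IP}_n$ whose queries have the form $a(x)=b(y)$, for arbitrary functions $a,b$, has length $n^{\Omega(\log n)}$. This covers exact threshold queries with unrestricted weights, and systems of linear equations over arbitrary abelian groups.*

These results fall short of the unrestricted classes in two ways. The verifier is one-way, and the bound in Corollary 3 is only polylogarithmic.

### 1.4 Our Techniques

#### 1.4.1 Halving Inside a Rectangle

Given a list of vertices of a tournament, call a vertex a *survivor* if it beats every vertex on the list. Appending a random survivor halves the number of survivors on average. This idea underlies [GW99, Cai07, CR11] and the rank-halving procedure of [HV25].

Our tournament depends on $(x,y)$. We fix $x$ and maintain a set $Z$ of inputs $y$, chosen using few bits of information about $x$. To append a vertex $u$, we restrict $Z$ to the inputs on which $u$ survives. The difficulty is that this restriction favors inputs with many survivors, so their expected number can go up.

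#### 1.4.2 Learning a Model and Setting Vertices Aside

There are two possible causes of such an increase.

First, many survival events may be correlated with one common event. Because the verifier is one-way, each survival event comes from a small family of sets. We use multiplicative weights, as in [TTV09], to learn a short model of the collection of these events. We then delete the inputs on which the model predicts many survivors.

Second, $u$ may be strongly correlated with a small cluster of vertices. We set those vertices aside. The expected number of survivors among the others drops by a constant factor.

#### 1.4.3 Eliminating the Survivors

In a linear order only the last vertex of the list matters. So once a vertex survives rarely enough, we can eliminate it permanently by deleting small sets, as in [IW10]. This proves Theorem 1.

In a general tournament a later restriction can revive a vertex. We therefore sort the vertices into generations according to how often they have been set aside. The generations shrink quickly, and we suppress the earlier ones more strongly than the later ones. This proves Theorem 2.

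### 1.5 Organization of the Paper

Section 2 gives the definitions, and Section 3 proves the halving step. Sections 4 and 5 prove Theorems 1 and 2. Section 6 derives Corollaries 3 and 4, and Section 7 lists open questions.

## 2 Definitions

The sets $X,Y$ are finite and carry probability measures $\mu,\nu$. For $\nu(Z)>0$ we write $\nu_Z(S)=\nu(S\cap Z)/\nu(Z)$. Logarithms are binary, and $k,\ell\ge1$.

### 2.1 Protocols

A predicate on $X\times Y$ is *one-way of cost $\ell$* if it has the form $b(a(x),y)$ with $a\colon X\to\{0,1\}^\ell$. A *randomized* one-way predicate is a distribution over such predicates; that is, the coins are public.

**Definition 2.1.** A *one-way $\mathbf{L_2}$ protocol* for $f\colon X\times Y\to\{0,1\}$ has a set $V$ of at most $2^k$ elements, each labelled with a bit. Each comparison $u\prec v$ is a one-way predicate of cost $\ell$. For every $(x,y)$, the relation $\prec$ must be a strict linear order whose minimum has label $f(x,y)$.

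**Definition 2.2.** A *one-way $\mathbf{S_2}$ protocol* has at most $2^k$ rows and at most $2^k$ columns. For each row $r$ and column $c$ it has a one-way predicate $M_{rc}$ of cost $\ell$. It is *correct at $(x,y)$* if either

- $f(x,y)=1$ and some $r$ has $M_{rc}(x,y)=1$ for all $c$, or
- $f(x,y)=0$ and some $c$ has $M_{rc}(x,y)=0$ for all $r$.

In a *randomized* protocol the predicates are randomized. On every input, some row or column as above must attain each of its required values with probability at least $2/3$.

**Definition 2.3.** A *one-way $\mathbf{P^{prMA}}$ protocol* is a decision tree whose queries are promise problems on $X\times Y$. The query at node $z$ has proofs of length $w_z$, and each proof is checked by a randomized one-way predicate of cost $\ell$. On a yes-instance, some proof is accepted with probability at least $2/3$. On a no-instance, every proof is accepted with probability at most $1/3$.

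The tree must output $f(x,y)$ however the queries outside their promises are answered; this is the loose access of [CR11, HV25]. Its certificate length $k$ is the maximum of $\sum_z(1+w_z)$ over its paths.

A *decision list* is a sequence of queries, each with an output bit, the last of which always holds. It outputs the bit of the first query that holds.

**Fact 2.4** (Lindsey's lemma; see [CG88]). *Every rectangle $R$ satisfies $\left|\sum_{(x,y)\in R}(-1)^{\mathrm{IP}_n(x,y)}\right|\le\sqrt{2^n|R|}$. Hence a rectangle on $15/16$ of which $\mathrm{IP}_n$ is constant has uniform measure at most $2^{1-n}$.*

### 2.2 Tournaments and Positions

A *one-way tournament* with parameters $k,\ell$ has a set $V$ of at most $2^k$ vertices. At each $(x,y)$, exactly one of any two distinct vertices *beats* the other. The outcome for each pair is a one-way predicate of cost $\ell$.

A *position* is a pair $(Z,U)$, where $Z\subseteq Y$ has positive measure and $U$ is a list of vertices. Given $x$, define

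$$S_v=\{y\in Y:\ v\notin U\text{ and }v\text{ beats every member of }U\text{ at }(x,y)\}.$$

The *mass* of a set $G\subseteq V$ in this position is $\sum_{v\in G}\nu_Z(S_v)$.

The set $S_v$ is determined by $v$ and by $|U|$ messages of Alice. So it belongs to a family $\mathcal F_U$ that does not depend on $x$, contains $\emptyset$, and has size at most $2^s$, where

$$s=k+\ell|U|+1.$$

A construction has *$b$ bits of choice* if its outcome lies among $2^b$ candidates that may depend on the starting position and the numerical parameters, but not on $x$. The sets of vertices used in our analysis will depend on $x$ arbitrarily. They are never part of the outcome.

## 3 Reducing the Mass of the Survivors

### 3.1 Learning a Distribution

We begin with a standard multiplicative weights argument (compare [TTV09]). The tests are allowed to depend on the current model.

**Lemma 3.1.** *Let $\Omega$ have at most $2^s$ elements and let $0<\gamma<1$. Assign to each distribution $q$ on $\Omega$ a list $\mathcal T(q)$ of at most $2^t$ functions $\Omega\to[-1,1]$. There is a family $\mathcal Q$ of at most $2^{(t+1)\lceil2s/\gamma^2\rceil}$ distributions such that, for every distribution $\pi$ on $\Omega$, some $q\in\mathcal Q$ satisfies*

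$$\mathbb E_\pi\phi\le\mathbb E_q\phi+\gamma\qquad\text{for all }\phi\in\mathcal T(q).$$

*Proof.* Start with the uniform $q$. While some $\phi\in\mathcal T(q)$ violates the inequality, replace $q$ by the distribution proportional to $q\,e^{\gamma\phi}$. By Hoeffding's lemma, the divergence $\mathrm{KL}(\pi\|q)$, measured in nats, changes by

$$-\gamma\mathbb E_\pi\phi+\ln\mathbb E_qe^{\gamma\phi}\le-\gamma(\mathbb E_\pi\phi-\mathbb E_q\phi)+\gamma^2/2<-\gamma^2/2.$$

The divergence starts at no more than $s$ and is nonnegative, so there are at most $2s/\gamma^2$ updates. The indices of the tests used determine the final $q$. ∎

### 3.2 Deleting the Inputs with Many Predicted Survivors

**Lemma 3.2.** *Fix $x$, a position $(Z,U)$, and $m\ge1$. Let $J$ be an index set of size at most $k+1$. For $j\in J$, let $G_j\subseteq V$ have size at most $P_j$ and mass at most $H_j$, where $P_j,H_j>0$. Let $c_j>0$ satisfy $\sum_j1/c_j\le0.85$. Put $h_j=H_j/P_j$, and call $v\in G_j$ light if $\nu_Z(S_v)\le mh_j$.*

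*With $O(s^2|J|^2m^4)$ bits of choice one can find $Z'\subseteq Z$ with $\nu_Z(Z')\ge0.14$ that has the following property. For every $j$, and every set $W=Z'\cap S$ of positive measure with $S\in\mathcal F_U\cup\{Y\}$,*

$$\sum_{v\in G_j\text{ light}}\min\{\nu_W(S_v),\ m^2c_jh_j\}\le1.01\,c_jH_j.\tag{1}$$

*Proof.* Let $\Omega=J\times\mathcal F_U$. Define $\pi$ as follows. Choose $j\in J$ uniformly. Then output $(j,S_v)$ with probability $1/P_j$ for each $v\in G_j$, and output $(j,\emptyset)$ with the remaining probability.

Let $\lambda_j(S)$ be the indicator of $\nu_Z(S)\le mh_j$. For a distribution $q$ on $\Omega$, define

$$n_{q,j}(y)=|J|\sum_{S\ni y}q(j,S)\lambda_j(S),\qquad Z'(q)=\{y\in Z:\ n_{q,j}(y)\le c_jh_j\text{ for all }j\}.$$

The list $\mathcal T(q)$ consists of the functions

$$\phi_j(i,S)=-[i=j]\,\lambda_j(S)\,\frac{\nu_Z(S)}{mh_j},\qquad
\phi_{j,W}(i,S)=[i=j]\,\lambda_j(S)\min\Big\{1,\frac{\nu_W(S)}{m^2c_jh_j}\Big\}.$$

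Here $j$ ranges over $J$, and $W$ ranges over the sets $Z'(q)\cap S'$ of positive measure with $S'\in\mathcal F_U\cup\{Y\}$. These functions take values in $[-1,1]$ and do not depend on $x$. Both $\Omega$ and $\mathcal T(q)$ have size $2^{O(s)}$.

Apply Lemma 3.1 with $\gamma=1/(100|J|m^2)$, and set $Z'=Z'(q)$. The number of bits of choice is as claimed.

The test $\phi_j$ gives

$$\frac{\mathbb E_{y\sim\nu_Z}n_{q,j}(y)}{|J|mh_j}=-\mathbb E_q\phi_j\le-\mathbb E_\pi\phi_j+\gamma\le\frac1{|J|m}+\gamma.$$

So $\mathbb E_{\nu_Z}n_{q,j}\le1.01h_j$. By Markov's inequality, $\nu_Z(Z')\ge1-1.01\cdot0.85>0.14$.

Since $W\subseteq Z'$, the test $\phi_{j,W}$ gives

$$\mathbb E_\pi\phi_{j,W}\le\mathbb E_q\phi_{j,W}+\gamma\le\frac{\mathbb E_{y\sim\nu_W}n_{q,j}(y)}{|J|m^2c_jh_j}+\gamma\le\frac{1.01}{|J|m^2}.$$

Multiplying by $|J|P_jm^2c_jh_j$ yields (1). ∎

### 3.3 The Halving Step

The next lemma reduces the mass of one set of vertices and limits the growth of the masses of several others.

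**Lemma 3.3.** *Fix $x$, a position $(Z,U)$, $m\ge1$, and $0\le i\le k$. For $0\le j\le i$, let $G_j\subseteq V$ have size at most $P_j$ and mass at most $H_j$, where $0<P_j\le2^k$, $H_j>0$, and $H_i\le2^k$.*

*With $O(s^2(i+1)^2m^4)$ bits of choice one can pass to a position $(W,U')$ such that:*

1. *$W\subseteq Z$ and $\nu_Z(W)\ge2^{-k-7}H_i$. Either $U'=U$, or $U'$ is $U$ followed by a vertex $u$ with $W\subseteq S_u$.*
2. *There are sets $E_j\subseteq G_j$ with $|E_j|\le200P_j/m$ such that, in the new position, $G_i\setminus E_i$ has mass at most $0.9H_i$, and $G_j\setminus E_j$ has mass at most $2^{5+i-j}H_j$ for each $j<i$.*

*Proof.* Apply Lemma 3.2 with $c_i=1.25$ and $c_j=20\cdot2^{i-j}$ for $j<i$. Each $G_j$ has at most $P_j/m$ vertices that are not light.

Write $P=P_i$, $H=H_i$ and $h=H/P$. Let $A$ be the set of light vertices of $G_i$. For $u,v\in A$ put

$$p_v=\nu_{Z'}(S_v),\qquad p_{uv}=\nu_{Z'}(S_u\cap S_v),\qquad\Sigma=\sum_{v\in A}p_v.$$

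Note that $p_v\le mh/0.14\le8mh$.

*Case 1: $\Sigma\le0.9H$.* Take $W=Z'$, $U'=U$ and $E_i=G_i\setminus A$. Item 1 holds because $0.14\ge2^{-7}$.

*Case 2: $\Sigma>0.9H$.* Let $\kappa=1.25m^2h$. Inequality (1) for $Z'\cap S_u$ gives

$$\sum_{v\in A}\min\{p_{uv},\kappa p_u\}\le1.27Hp_u\qquad(u\in A).\tag{2}$$

(If $p_u=0$, this is trivial.) Call two distinct vertices $u,v\in A$ *compatible* if $p_{uv}\le\kappa\min\{p_u,p_v\}$. This relation is symmetric.

By (2), each $u$ has at most $1.27H/\kappa\le1.02P/m^2$ vertices $v$ with $p_{uv}>\kappa p_u$. So there are at most $2.04P^2/m^2$ ordered incompatible pairs.

Choose $u\in A$ with probability $p_u/\Sigma$, which is at most $9m/P$. Consider three bad events.

- *More than $190P/m$ vertices are incompatible with $u$.* Their expected number is at most $19P/m$, so this event has probability at most $0.1$.

- *$p_u<h/10$.* This event has probability at most $(Ph/10)/\Sigma\le1/9$.

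- *$g(u)>0.9H$*, where
$$g(u)=\frac1{p_u}\sum_{v\text{ compatible with }u}\nu_{Z'}\big(S_u\cap S_v\cap\{y:v\text{ beats }u\}\big).$$
For each compatible pair, the two possible outcomes of the match partition $S_u\cap S_v$. Summing over ordered pairs and using (2),
$$\mathbb E\,g(u)=\frac1{2\Sigma}\sum_{(u,v)\text{ compatible}}p_{uv}\le\frac{1.27H}{2}.$$
So this event has probability at most $0.71$.

The three probabilities sum to less than $1$. Fix a vertex $u$ that avoids all three events. Take $W=Z'\cap S_u$ and append $u$ to $U$. Naming $u$ and $S_u$ takes $O(s)$ further bits, and

$$\nu_Z(W)\ge0.14\,h/10\ge2^{-k-7}H.$$

Let $E_i$ consist of the vertices of $G_i$ that are not light or are incompatible with $u$. Then $|E_i|\le191P/m$. The vertex $u$ no longer survives, so the new mass of $G_i\setminus E_i$ is $g(u)\le0.9H$.

*The sets $G_j$ with $j<i$.* In either case, (1) holds for the chosen $W$. Let $E_j$ consist of the vertices of $G_j$ that are not light or have $\nu_W(S_v)>m^2c_jh_j$. Then

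$$|E_j|\le P_j/m+1.01P_j/m^2\le3P_j/m.$$

Extending $U$ can only shrink the sets $S_v$. Hence the remaining vertices have new mass at most $1.01c_jH_j\le2^{5+i-j}H_j$. ∎

## 4 Inner Product Is Not in One-Way $\mathbf{L_2}$

*Proof of Theorem 1.* Say that $u$ beats $v$ when $u\prec v$. Put $N=k+\ell+1$ and fix $x$.

We use only lists with a single vertex, $U=(\alpha)$, so $s=O(N)$. Suppose Lemma 3.3 appends a vertex $u$. Then $u\prec\alpha$ throughout $W$. By transitivity, the lists $(\alpha,u)$ and $(u)$ have the same survivors on $W$, so we discard $\alpha$.

Start with $Z=Y$ and an arbitrary $\alpha$. Call $v$ *alive* if $S_v\cap Z\neq\emptyset$. A vertex that is not alive never becomes alive again.

**One phase.** Suppose at most $P$ vertices are alive, where $1\le P\le2^k$. Let $G$ be the set of these vertices, and set

$$H=2^k,\qquad T=7(k+N),\qquad m=400T.$$

Apply Lemma 3.3 with $i=0$ a total of $T$ times. After each application, remove $E_0$ from $G$ and multiply $H$ by $0.9$. At most $P/2$ vertices are removed in all. Since $0.9^7<1/2$, the final $G$ has mass less than $2^{-N}$.

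For each $v\ne\alpha$ and $b\in\{0,1\}^\ell$, let $B_{v,b}$ be the set of $y$ on which Bob declares $v\prec\alpha$ after receiving the message $b$. Delete from $Z$ every set $B_{v,b}$ with $\nu_Z(B_{v,b})<2^{-N}$.

There are at most $2^{N-1}$ such sets, so at least half of the measure of $Z$ remains. The deletion does not depend on $x$. It removes $S_v$ for every $v\in G$. Thus at most $P/2$ vertices are alive at the end of the phase.

**Conclusion.** Begin with $P=2^k$. After $k+1$ phases no vertex is alive. Then $\alpha$ is the minimum at $(x,y)$ for every $y\in Z$.

There were $O(N^2)$ applications of Lemma 3.3. Each kept a $2^{-O(N)}$ fraction of $Z$ and had $O(s^2m^4)=O(N^6)$ bits of choice. The numerical parameters never depended on $x$. So $\nu(Z)\ge2^{-O(N^3)}$, and there are at most $2^{O(N^8)}$ possible final pairs $(Z,\alpha)$.

Some pair therefore arises for a set $X'$ of inputs $x$ with $\mu(X')\ge2^{-O(N^8)}$. On $X'\times Z$, the function $f$ equals the label of $\alpha$. The bound for $\mathrm{IP}_n$ follows from Fact 2.4. ∎

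Consider the promise problem of distinguishing Hamming distance at most $n/3$ from Hamming distance at least $2n/3$. It has a randomized one-way protocol of constant cost, with no prover at all.

**Corollary 4.1.** *Every one-way $\mathbf{L_2}$ protocol for a function consistent with this promise problem has $k+\ell=\Omega(n^{1/8})$.*

*Proof.* We follow the argument for $\mathbf{P^{NP}}$ in [PSS14]. Any two subsets of $\{0,1\}^n$ of density at least $e^{-t}$ contain points within distance $\sqrt{2nt}$ of each other [Mar86].

Take a rectangle of measure at least $e^{-n/20}$. Apply this fact to its two sides, and then again after complementing all strings on one side. The rectangle contains a pair at distance at most $n/3$ and a pair at distance at least $2n/3$. It is therefore not monochromatic, and Theorem 1 applies. ∎

## 5 A Lower Bound for One-Way $\mathbf{S_2}$

### 5.1 Dominating a Tournament on a Large Set

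**Theorem 5.1.** *Fix a one-way tournament with parameters $k,\ell$. For every $x$ one can find, with $\ell^2\,2^{O(\sqrt k)}$ bits of choice, a position $(Z,U)$ in which $V$ has mass at most $2^{-k-9}$ and*

$$|U|\le2^{O(\sqrt k)},\qquad\nu(Z)\ge2^{-2^{O(\sqrt k)}}.$$

*Proof.* Let $r=\lfloor\sqrt k\rfloor+1$, and put

$$P_j=2^{k-j\sqrt k}\quad(0\le j\le r),\qquad D_j=256^{\,r-1-j}(2k+20)\quad(0\le j<r),$$

$$T=32D_0,\qquad m=200\,T\,2^{\sqrt k}.$$

Note that $D_0$, $T$ and $m$ are all $2^{O(\sqrt k)}$.

We maintain a partition of $V$ into *generations* $G_0,\dots,G_r$. Initially $G_0=V$, $Z=Y$, and $U$ is empty.

**The process.** Run phases $i=0,\dots,r-1$. At the start of phase $i$ set $H_i=2^k$. Then repeat the following step while $H_i>2^{-D_i}$.

1. Apply Lemma 3.3 to $G_0,\dots,G_i$.
2. For each $j\le i$, move $E_j$ from $G_j$ to $G_{j+1}$.
3. Multiply $H_i$ by $0.91$. For each $j<i$, multiply $H_j$ by $2^{6+i-j}$.

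The numbers $H_j$ follow a schedule that does not depend on $x$. Since $0.91^8<1/2$, phase $i$ has at most $8(k+D_i)\le16D_i$ steps. So there are at most $T$ steps in all.

We check by induction on the steps that $|G_j|\le P_j$ for all $j$, and that $G_j$ has mass at most $H_j$ for $j\le i$. These are the hypotheses of Lemma 3.3.

**Sizes.** The total number of vertices that ever enter $G_{j+1}$ is at most

$$T\cdot200P_j/m=P_{j+1}.$$

Since $P_r<1$, the generation $G_r$ stays empty.

**Bounds on the schedule.** From the start of phase $j$ onwards, $H_j\ge2^{-D_j-1}$. From the end of phase $j$ onwards,

$$\log H_j\le-D_j+\sum_{i>j}16D_i(6+i-j)\le-D_j+D_j\sum_{d\ge1}\frac{16(6+d)}{256^d}\le-\frac{D_j}2.\tag{3}$$

**Masses.** The bound $H_i=2^k$ is valid at the start of phase $i$. In a step of that phase, Lemma 3.3 bounds the mass of the vertices that stay in their generation. It remains to bound the vertices that enter $G_j$ from $G_{j-1}$, for $1\le j\le i$.

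Restricting from $Z$ to $W$ multiplies a mass by at most

$$1/\nu_Z(W)\le2^{k+7+D_i}\le2^{2D_j}.$$

By (3), the entering vertices therefore have new mass at most

$$2^{2D_j}H_{j-1}\le2^{2D_j-128D_j}\le0.01H_j.$$

The multipliers $0.91$ and $2^{6+i-j}$ cover this extra term. This completes the induction.

**Conclusion.** At the end, (3) bounds the mass of $V$ by $\sum_{j<r}2^{-D_j/2}\le2^{-k-9}$.

Each step keeps at least a $2^{-2D_0}$ fraction of $Z$, so $\nu(Z)\ge2^{-2D_0T}$. Also $|U|\le T$, so $s\le k+\ell T+1$ throughout. The total number of bits of choice is $O(Ts^2r^2m^4)=\ell^2\,2^{O(\sqrt k)}$. ∎

### 5.2 From Tournaments to Symmetric Alternation

*Proof of Theorem 2.* Form a tournament whose vertices are the pairs $(r,c)$ of a row and a column. Two distinct vertices $(r,c)$ and $(r',c')$ are compared as follows.

- If $M_{rc'}=1$ and $M_{r'c}=0$, then $(r,c)$ wins.
- If $M_{rc'}=0$ and $M_{r'c}=1$, then $(r',c')$ wins.
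- Otherwise the lexicographically smaller pair wins.

This is a one-way tournament with parameters $2k,2\ell$. Fix $x$ and take the position $(Z,U)$ from Theorem 5.1.

At a given $y$, call a row $r$ *unbeaten* if $M_{rc'}=1$ for every column $c'$ that occurs in $U$. Call a column $c$ *unbeaten* if $M_{r'c}=0$ for every row $r'$ that occurs in $U$. Wherever the protocol is correct, $f=1$ implies that some row is unbeaten, and $f=0$ implies that some column is unbeaten.

If both $r$ and $c$ are unbeaten, then $(r,c)\notin U$, since otherwise $M_{rc}$ would be both $1$ and $0$. Moreover, $(r,c)$ beats every member of $U$. Hence

$$\nu_Z(\text{some row and some column are both unbeaten})\le2^{-2k-9}.\tag{4}$$

We now choose a set $Z^*$ and a bit $\beta$.

- Suppose every row is unbeaten with $\nu_Z$-probability at most $2^{-k-5}$. Take $Z^*=Z$ and $\beta=0$. On all but $1/32$ of $Z^*$, no row is unbeaten.
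- Otherwise fix a row that is unbeaten with greater probability. Let $Z^*$ be the part of $Z$ where it is unbeaten, and take $\beta=1$. This needs $k+\ell|U|$ further bits of choice. By (4), no column is unbeaten on all but a $2^{-k-4}\le1/32$ fraction of $Z^*$.

In both cases $\nu(Z^*)\ge2^{-K_0}$ for some $K_0=2^{O(\sqrt k)}$ that does not depend on $\ell$. Outside a $1/32$ fraction of $Z^*$, either $f(x,y)=\beta$ or the protocol is incorrect at $(x,y)$.

Choose $C$ so that $K\ge K_0+6$. By Markov's inequality, for a set of $x$ of measure at least $1/2$, the protocol is incorrect on a set of $y$ of measure at most $2^{1-K}\le\nu(Z^*)/32$. For each such $x$, we have $f(x,\cdot)=\beta$ on $15/16$ of $Z^*$.

The pair $(Z^*,\beta)$ has $\ell^2\,2^{O(\sqrt k)}$ bits of choice. Take the pair that arises for the largest measure of these $x$, and let $X'$ be the set of them for which it arises. For large enough $C$, the rectangle $X'\times Z^*$ has measure at least $2^{-K\ell^2}$. ∎

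## 6 Merlin–Arthur Queries and Decision Lists

**Observation 6.1.** *A decision list of length $L$ with one-way queries of cost $\ell$ gives a one-way $\mathbf{S_2}$ protocol with $k=\lceil\log(L+1)\rceil$ and the same $\ell$. The same holds for randomized queries and randomized protocols.*

*Proof.* The rows are the entries with output $1$, and the columns are the entries with output $0$. If one kind is missing, add an entry of that kind whose query never holds.

Given a row and a column, the referee evaluates whichever comes earlier in the list. That entry wins if its query holds, and loses otherwise. The first entry whose query holds then defeats every opponent. ∎

*Proof of Corollary 3.* Use the uniform distribution, and let $K$ be as in Theorem 2. We may assume $K\ge k$.

*Randomized $\mathbf{S_2}$.* Repeat each predicate $O(K)$ times and take the majority, so that its error on the required values is at most $2^{-K-k}$. On each input, a union bound over the opponent's certificates shows that the protocol is incorrect with probability at most $2^{-K}$. Fix the coins so that it is incorrect on at most a $2^{-K}$ fraction of the inputs.

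The messages now have length $O(K\ell)$. Theorem 2 and Fact 2.4 give $K^3\ell^2=\Omega(n)$. Thus $K=n^{\Omega(\varepsilon)}$, and so $k=\Omega(\log^2n)$.

*$\mathbf{P^{prMA}}$.* There are at most $2^{2k}$ pairs consisting of a node and a proof. Amplify each of their predicates to error $2^{-K-2k}$, and answer "yes" at a node exactly when some proof is accepted. For a suitable fixing of the coins, all these answers respect the promises except on a $2^{-K}$ fraction of the inputs.

Convert the resulting tree into a decision list in the usual way. An entry consists of a root-to-leaf path together with a proof for each "yes" edge on it. Its query holds if all these proofs are accepted, and its output is that of the leaf. The entries have a prefix-free encoding by at most $k$ bits, so there are at most $2^k$ of them.

Order the entries lexicographically by path, with "yes" before "no". Some entry on the path actually followed holds. Every earlier path leaves that path by answering "yes" where no proof is accepted, so none of its entries holds. Hence the list agrees with the tree.

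Each query is one-way of cost $O(kK\ell)$. The construction in Observation 6.1 needs at most $2^k$ rows and $2^k$ columns. Theorem 2 and Fact 2.4 now give $K^5\ell^2=\Omega(n)$, so again $k=\Omega(\log^2n)$. ∎

*Proof of Corollary 4.* A query $a(x)=b(y)$ has a randomized one-way protocol of constant cost: Alice sends a random hash of $a(x)$. By Observation 6.1 and Corollary 3, a list of length $L$ for $\mathrm{IP}_n$ has $\log L=\Omega(\log^2n)$.

An exact threshold query $\sum_iw_ix_i+\sum_iw'_iy_i=t$ has this form once the terms in $y$ are moved to the right-hand side. The same is true of a system of linear equations over an abelian group. ∎

## 7 Discussion and Further Research

1. **Two-way verifiers.** We use one-way communication to ensure that the sets $S_v$ lie in a small family. With two-way comparisons, $S_v$ can depend on exponentially many bits of $x$ as a function of $\ell$. Can Theorem 2 be extended to that case? An extension would give the first superlogarithmic lower bound for unrestricted $\mathbf{S_2}$ protocols.

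2. **Polynomial bounds for one-way $\mathbf{S_2}$.** The bound $2^{O(\sqrt k)}$ comes from the constant ratio between the depths $D_j$ of consecutive generations. For linear orders, transitivity let us avoid generations. Can $2^{O(\sqrt k)}$ be replaced by $\mathrm{poly}(k)$? That would give a $2^{n^{\Omega(1)}}$ lower bound for decision lists of exact thresholds.

3. **Depth-two threshold circuits.** A decision list is a weighted sum in which the first nonzero term dominates. Can the method handle sums of equalities in which large terms cancel?

4. **Approximate counting.** The last class of the chain, $\mathbf{P^{prSBP}}$, is not covered by our bounds. Does every function in its communication analogue have a large, nearly monochromatic rectangle?

## References

[AW09] S. Aaronson and A. Wigderson. Algebrization: a new barrier in complexity theory. *ACM Trans. Comput. Theory*, 2009.

[BFS86] L. Babai, P. Frankl, and J. Simon. Complexity classes in communication complexity theory. *FOCS*, 1986.

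[Cai07] J.-Y. Cai. $S_2^p\subseteq ZPP^{NP}$. *J. Comput. Syst. Sci.*, 2007.

[Can96] R. Canetti. More on BPP and the polynomial-time hierarchy. *Inf. Process. Lett.*, 1996.

[CG88] B. Chor and O. Goldreich. Unbiased bits from sources of weak randomness and probabilistic communication complexity. *SIAM J. Comput.*, 1988.

[CM22] A. Chattopadhyay and N. S. Mande. A short list of equalities induces large sign-rank. *SIAM J. Comput.*, 2022. Preliminary version in *FOCS*, 2018.

[CMMS20] A. Chattopadhyay, M. Mahajan, N. S. Mande, and N. Saurabh. Lower bounds for linear decision lists. *Chicago J. Theor. Comput. Sci.*, 2020.

[CR11] V. T. Chakaravarthy and S. Roy. Arthur and Merlin as oracles. *Comput. Complexity*, 2011.

[For02] J. Forster. A linear lower bound on the unbounded error probabilistic communication complexity. *J. Comput. Syst. Sci.*, 2002.

[GPW18] M. Göös, T. Pitassi, and T. Watson. The landscape of communication complexity classes. *Comput. Complexity*, 2018.

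[GW99] O. Goldreich and A. Wigderson. Improved derandomization of BPP using a hitting set generator. *RANDOM*, 1999.

[HP10] K. A. Hansen and V. V. Podolskii. Exact threshold circuits. *CCC*, 2010.

[HV25] E. A. Hirsch and I. Volkovich. Upper and lower bounds for the Linear Ordering Principle. arXiv:2503.19188, 2025.

[HV26] E. A. Hirsch and I. Volkovich. The ultimate Karp–Lipton collapse. arXiv:2611.16096, 2026.

[IW10] R. Impagliazzo and R. Williams. Communication complexity with synchronized clocks. *CCC*, 2010.

[KL80] R. M. Karp and R. J. Lipton. Some connections between nonuniform and uniform complexity classes. *STOC*, 1980.

[KP24] O. Korten and T. Pitassi. Strong vs. weak range avoidance and the Linear Ordering Principle. *FOCS*, 2024.

[Mar86] K. Marton. A simple proof of the blowing-up lemma. *IEEE Trans. Inf. Theory*, 1986.

[PSS14] P. Papakonstantinou, D. Scheder, and H. Song. Overlays and limited memory communication. *CCC*, 2014.

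[RS98] A. Russell and R. Sundaram. Symmetric alternation captures BPP. *Comput. Complexity*, 1998.

[TTV09] L. Trevisan, M. Tulsiani, and S. Vadhan. Regularity, boosting, and efficiently simulating every high-entropy distribution. *CCC*, 2009.

[TV97] G. Turán and F. Vatan. Linear decision lists and partitioning algorithms for the construction of neural networks. *Foundations of Computational Mathematics*, 1997.

[Wat26] T. Watson. Pseudodeterminism and $\mathrm{MA}\ne\mathrm{NP}^{\mathrm{BPP}}$ in communication complexity. arXiv:2608.26425, 2026.
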